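\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newcommand{\cc}{\mathbb{C}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\sss}{\mathbb{S}}
\newcommand{\ee}{\mathbb{E}}
\newcommand{\teich}{\mathcal{T}}
\newcommand{\mgbar}{\overline{M}_g}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\diag}{diag}

\numberwithin{equation}{section}
\swapnumbers
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{Example}[equation]{Example}

\title{Lefschetz fibrations, the Hodge bundle and a winding number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Smith expressed the signature of a Lefschetz fibration in terms of the degree
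of its Hodge bundle. In this note we prove his formula by linear algebra. The
degree is the winding number of a determinant, and the signature counts the
eigenvalues which cross the upper half-plane as the determinant winds. No index
theorem or signature cocycle is used. We also give a short proof, without gauge
theory, that the associated sphere in moduli space has positive
Weil--Petersson area.
\end{abstract}

\section{Statement of Results}

We state the results first; definitions and a comparison with earlier work are
in section two. A Lefschetz fibration $f\colon X\to B$ of genus $g$ is a family
of nodal curves over a closed oriented surface. It carries a Hodge line bundle
$\lambda\to B$, which for stable fibres is pulled back by the classifying map
$\phi_f\colon B\to\mgbar$. Our purpose is to give an elementary proof of the
main theorem of \cite{Smith}.

\begin{Thm}[Smith]\label{main}
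For every Lefschetz fibration $f\colon X\to B$ of genus $g\geq1$ with $\delta$
singular fibres,
\[
\sigma(X)\ =\ 4\,\langle c_1(\lambda),[B]\rangle-\delta .
\]
The same holds for achiral fibrations if the singular fibres are counted with
signs.
\end{Thm}

\noindent The base has arbitrary genus, the singular fibres may be reducible,
and $f$ need not be holomorphic. The achiral extension was obtained for
$g\geq4$ by Yakupov \cite{Yakupov}. The proof occupies sections three and four,
and is outlined at the end of section two.

Smith combined the formula with a consequence of Seiberg--Witten theory to
obtain the next two statements. In the last section we derive them using
hyperbolic geometry in place of gauge theory.

\begin{Thm}[Smith]\label{area}
Let $f\colon X\to\sss^2$ be a relatively minimal Lefschetz fibration of genus
$g\geq2$ with at least one singular fibre. Then
$\langle[\omega_{WP}],[\phi_f(\sss^2)]\rangle>0$.
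\end{Thm}

\begin{Cor}\label{torelli}
Such a fibration satisfies $3\sigma(X)+2\delta>0$, and its monodromy group does
not lie in the Torelli group.
\end{Cor}

\section{Recalling Lefschetz fibrations}

Let $X$ and $B$ be closed, connected and oriented, of dimensions four and two.
We consider maps $f\colon X\to B$ with connected fibres and finitely many
critical points, lying in distinct fibres. Near each critical point
$f=z_1^2+z_2^2$ in suitable complex charts on $X$ and $B$. The point has sign
$\epsilon=+1$ if both charts preserve orientation and $\epsilon=-1$ if both
reverse it; in either case the nearby fibres are oriented as complex curves. We
write $\delta$ for the sum of the signs. A \emph{Lefschetz fibration} has only
positive critical points, and an \emph{achiral} one may have both kinds. Until
section five, ``fibration'' allows both kinds.

Choose complex structures on the fibres $F_b$ so that $f$ is holomorphic near
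each singular fibre (after reversing the orientations of $X$ and $B$, if the
sign is negative). The Hodge bundle $\ee\to B$ has fibre
$H^0(F_b,\omega_{F_b})$, and $\lambda=\Lambda^g\ee$. On a smooth fibre this is
the space of holomorphic 1--forms. On a nodal fibre it is the space of forms on
the normalisation which are holomorphic except for at most simple poles, with
opposite residues, above the node. Away from the nodes a section of $\ee$ is a
continuous family of 1--forms, so its periods vary continuously. We abbreviate
$\langle c_1(\lambda),[B]\rangle$ to $\deg\lambda$.

The proof of Theorem \ref{main} uses four textbook facts
\cite{GS,GH,FM}. From now on homology has real coefficients, and
$\langle\, ,\rangle$ is the intersection form of a fibre.
\begin{itemize}
\item \emph{Picard--Lefschetz.} The monodromy anticlockwise around a critical
value of sign $\epsilon$ is a Dehn twist of that sign about the vanishing cycle
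$v$. It acts on homology by $u\mapsto u-\epsilon\langle u,v\rangle v$.
\item \emph{Riemann's bilinear relations.} For a smooth curve $C$, integration
identifies $H_1(C)$ with $H^0(C,\omega_C)^*$. The resulting complex structure
$J$ on $H_1(C)$ is \emph{compatible}: it preserves $\langle\, ,\rangle$, and
$\langle u,Ju\rangle>0$ for $u\neq0$.
\item \emph{Novikov.} Signature is additive when 4--manifolds are glued along
whole boundary components.
\item \emph{Dehn.} The mapping class group is generated by Dehn twists.
\end{itemize}
A \emph{Lagrangian frame} in a symplectic vector space is an ordered basis of a
Lagrangian subspace. It is a complex basis for every compatible $J$, since
$\langle u,Ju\rangle>0$ prevents a Lagrangian from containing a complex line.
The group $Sp_{2g}(\rr)$ is connected, and acts transitively both on Lagrangian
frames and on compatible complex structures, so both of these spaces are
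connected.

Earlier proofs of Theorem \ref{main} rest on more substantial results. Smith
\cite{Smith} uses the Atiyah--Patodi--Singer theorem and the signature cocycle,
and fixes a local constant by applying Grothendieck--Riemann--Roch to
projective examples. Yakupov \cite{Yakupov} simplifies this, but still passes
through Meyer's cocycle \cite{Meyer} and a special case of the formula. One can
also combine Hirzebruch's signature theorem with Mumford's relation
$12\lambda=\kappa_1+\delta$ on $\mgbar$ \cite{Mumford}; the work is then done
by Grothendieck--Riemann--Roch. For bundles without singular fibres there are
arguments avoiding index theory, see Turaev \cite{Turaev} and Hoster
\cite{Hoster}. The algorithms of \cite{Ozbagci,CK} compute $\sigma(X)$ from
Wall's non-additivity theorem, without reference to $\lambda$.

Several of our ingredients have appeared before. The description of the
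intersection form by a triangular matrix is classical, and is recorded by
Auroux \cite{Auroux}. Up to conventions, our matrix $Q$ is the linking matrix
of the vanishing cycles stacked along a Heegaard surface in $\sss^3$, as in
Gilmer and Masbaum \cite{GM}. Maslov indices of products of elementary matrices
are expressed as signatures in the theory of Sturm sequences \cite{BL,GR}, and
Lemma \ref{arg} is the familiar choice of phase for a Gaussian integral. The
simplification here is that a single explicit path of matrices computes both
sides of the formula, so that there are no cocycles to compare and no local
constants to determine.

\medskip\noindent\textbf{A sketch of the proof}
\begin{enumerate}
\item Over the sphere, $\sigma(X)=-\sign Q$ for a symmetric matrix $Q$ written
down from the homology classes of the vanishing cycles.
\item Turning on all the Picard--Lefschetz transformations gradually gives a
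loop in $Sp_{2g}(\rr)$. Its winding number is $\deg\lambda$.
\item This is also the winding number of the determinant along a path of
symmetric matrices from $\diag(\epsilon_j)$ to $Q$. The eigenvalues stay in the
closed upper half-plane, which gives the formula.
\item Surgery on the base reduces the general case to the sphere.
\end{enumerate}

\section{The signature matrix}

Let $B=\sss^2=\cc\cup\{\infty\}$. We may suppose that the critical values are
$q_j=1+ij$ for $j=1,\dots,n$, with signs $\epsilon_j$. Put $F=F_0$ and
$V=H_1(F)$. The segment $\gamma_j$ from $0$ to $q_j$ determines a thimble
$\Theta_j$, a disc in $X$ whose boundary is a vanishing cycle $v_j$ in $F$; we
orient it arbitrarily. Thicken the segments to discs $\Delta_j$, with $q_j$ in
the interior and $0$ on the boundary, which meet only at $0$. Define symplectic
maps of $V$ by
\[
R_j(t)u=u+t\epsilon_j\langle u,v_j\rangle v_j,\qquad
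M(t)=R_1(t)\cdots R_n(t).
\]
The monodromy around $\partial\Delta_j$ is $R_j(1)^{-1}$. The loop which follows
$\partial\Delta_1,\dots,\partial\Delta_n$ in turn bounds a disc of regular
values, so $M(1)=1=M(0)$.

A symplectic basis identifies $V$ with $\cc^g$, in such a way that
$\langle u,v\rangle=\operatorname{Im}(\bar u^Tv)$. Let $\psi=x+iy$ be the
$g\times n$ matrix with columns $v_j$, where $x$ and $y$ are real. We also view
it as a real linear map $\psi\colon\rr^n\to V$, with kernel $K$. Define
$\psi^*\colon V\to\rr^n$ by $(\psi^*u)_j=\langle u,v_j\rangle$. The image of
$\psi^*$ is the Euclidean orthogonal complement of $K$, and on $\rr^g\subset V$
its matrix is $y^T$. Finally let $U$ be the strictly upper triangular matrix
with $U_{jk}=\langle v_j,v_k\rangle$ for $j<k$, and put
\[
D=\diag(\epsilon_1,\dots,\epsilon_n),\qquad L=D+U,\qquad Q=L+y^Tx .
\]
Since $U-U^T=x^Ty-y^Tx$, the matrix $Q$ is symmetric.

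\begin{Lem}\label{product}
We have $M(t)=1+t\psi(D+tU)^{-1}\psi^*$. Consequently $\psi L^{-1}\psi^*=0$,
and
\begin{equation}\label{constant}
\det(Q+is\,y^Ty)=\det D\qquad\text{for all } s\in\rr .
\end{equation}
\end{Lem}

\begin{proof}
Applying the factors of $M(t)$ in turn gives $M(t)u=u+\sum c_jv_j$, where
\[
c_j=t\epsilon_j\Big\langle u+\sum_{k>j}c_kv_k,\ v_j\Big\rangle .
\]
These equations say that $(D+tU)c=t\psi^*u$, which proves the first claim. The
second follows from $M(1)=1$. Restricting it to $\rr^g$ gives
$xL^{-1}y^T=yL^{-1}y^T=0$. By the identity $\det(1+AA')=\det(1+A'A)$ for
rectangular matrices,
\[
\det\big(L+y^T(x+isy)\big)=\det L\cdot\det\big(1+(x+isy)L^{-1}y^T\big)
=\det L=\det D. \qedhere
\]
\end{proof}

\begin{Prop}\label{signature}
The matrix $Q$ is invertible, and $\sigma(X)=-\sign Q$.
\end{Prop}

\begin{proof}
Let $X_0$ be the preimage of a large disc about $0$. The rest of $X$ is the
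product of $F$ and a disc, so $\sigma(X)=\sigma(X_0)$. Since $X_0$ retracts to
$F\cup\Theta_1\cup\dots\cup\Theta_n$, the space $H_2(X_0)$ maps onto $K$. A
class above $a\in K$ is represented by $\sum a_j\Theta_j$, closed up by a
2--chain in $F$.

To intersect it with a class above $b\in K$, slide the base point of the second
cycle from $0$ to $-i$, keeping the paths straight. This gives segments
$\gamma_k'$ and thimbles $\Theta_k'$. The closing chains lie over $0$ and $-i$,
and contribute nothing. For the thimbles there are three cases.
\begin{itemize}
\item If $j>k$, then $\gamma_j$ and $\gamma_k'$ are disjoint.
\item If $j<k$, they cross once, positively. Near the crossing the thimbles
are, up to a common sign, the products $\gamma_j\times v_j$ and
$\gamma_k'\times v_k$. Their intersection number is
$-(\gamma_j\cdot\gamma_k')\langle v_j,v_k\rangle=-U_{jk}$.
\item If $j=k$, the thimbles meet only at the critical point. Their oriented
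tangent planes in the local chart are $\Pi$ and $e^{i\theta}\Pi$, where $\Pi$
is totally real and $\theta\notin\pi\zz$. Such planes meet with sign $-1$ in
$\cc^2$, and so with sign $-\epsilon_j$ in $X$.
\end{itemize}
The two classes therefore have intersection number $-a^TLb$. For $b\in K$ we
have $xb=0$, and so $Lb=Qb$. Thus $\sigma(X)=-\sign(Q|_K)$.

By \eqref{constant} with $s=0$, $Q$ is invertible. The orthogonal complement of
$K$ with respect to $Q$ is $K^\perp=Q^{-1}(\im\psi^*)$. By Lemma \ref{product}
the vector $b=L^{-1}\psi^*u$ lies in $K$ for every $u\in V$, so
$Qb=Lb=\psi^*u$. Hence $K^\perp\subset K$. It follows that $Q$ is the sum of a
hyperbolic form and the form induced on $K/K^\perp$, and
$\sign Q=\sign(Q|_K)$.
\end{proof}

\section{Hodge lines and winding numbers}

We keep the notation of the last section. Over the regular values, the bilinear
relations identify $\ee^*$ with the flat bundle whose fibres are $H_1(F_b)$. A
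Lagrangian frame in $H_1(F_b)$ is then a complex basis of $\ee_b^*$, and its
exterior product is a non-zero vector in $\lambda_b^*$.

Parametrise $\partial\Delta_j$ anticlockwise by $t\in[0,1]$, starting at $0$,
and let $P_j(t)$ denote parallel transport from $V$ along it. Since
$P_j(1)R_j(1)=1$, each Lagrangian frame $e$ in $V$ gives a closed loop of
Lagrangian frames $P_j(t)R_j(t)e$. This defines a nowhere vanishing section of
$\lambda^*$ over $\partial\Delta_j$.

\begin{Lem}\label{local}
This section extends over $\Delta_j$ without zeros.
\end{Lem}

\begin{proof}
The space of Lagrangian frames is connected, so it suffices to treat one frame.
Choose disjoint, homologically independent simple closed curves
$a_1,\dots,a_g$ in $F$ which miss the vanishing cycle. If that cycle is
non-separating, take $a_1$ parallel to it. Then $R_j(t)$ fixes each $a_m$. The
complement of an annulus about the vanishing cycle extends to a trivial bundle
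over $\Delta_j$, so each $a_m$ extends to a family of loops in the fibres which
avoid the node. Integration over these loops gives $g$ sections of $\ee^*$ over
$\Delta_j$, extending the given frames.

These sections form a basis at every regular value, and it remains to check the
nodal fibre. Suppose that a form on it has all $g$ periods zero. Its residues
vanish: by the residue theorem if the node separates, and because of the period
over $a_1$ if it does not. So the form is holomorphic on the normalisation. On
each component the $a_m$ contain a Lagrangian frame, and therefore the form is
zero.
\end{proof}

Now let $e=(e_1,\dots,e_g)$ be the standard basis of $\cc^g$, which is a
Lagrangian frame, and set
\[
d(t)=\det\nolimits_{\cc}\big(M(t)e_1,\dots,M(t)e_g\big),\qquad 0\leq t\leq1 .
\]
This is a closed loop in $\cc\setminus\{0\}$.

\begin{Prop}\label{degree}
The winding number of $d$ is $\deg\lambda$.
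\end{Prop}

\begin{proof}
The sections given by Lemma \ref{local} agree at $0$, so together they
trivialise $\lambda^*$ over $\bigcup\Delta_j$. The rest of the sphere is a
2--cell $\Delta_\infty$, attached along the reverse of the loop
$\partial\Delta_1\cdots\partial\Delta_n$. Hence $\deg\lambda=-\deg\lambda^*$ is
the winding number of our section along that loop, taken forwards, measured in
a trivialisation over $\Delta_\infty$.

Over $\Delta_\infty$, parallel transport identifies $\ee^*$ with the constant
bundle $V$, carrying a varying compatible complex structure. Deform this through
compatible structures to the constant structure $i$. Lagrangian frames remain
complex bases throughout, so the winding number does not change. In this
trivialisation our frame along $\partial\Delta_j$ is
\[
P_1(1)^{-1}\cdots P_{j-1}(1)^{-1}R_j(t)e=R_1(1)\cdots R_{j-1}(1)R_j(t)e .
\]
So the whole loop is the image of an edge path from $(0,\dots,0)$ to
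$(1,\dots,1)$ in the cube $[0,1]^n$ under the map
$(t_1,\dots,t_n)\mapsto R_1(t_1)\cdots R_n(t_n)e$. Straightening the edge path
to the diagonal gives the loop $M(t)e$.
\end{proof}

\noindent Winding numbers and signatures are related by the following
observation.

\begin{Lem}\label{arg}
Consider a path of invertible complex symmetric $n\times n$ matrices $Z$ with
positive semi-definite imaginary parts, running from a real matrix $Z_0$ to a
real matrix $Z_1$. Along it $\arg\det Z$ changes by
$\frac{\pi}{2}(\sign Z_0-\sign Z_1)$.
\end{Lem}

\begin{proof}
If $Zw=zw$ for a unit vector $w$, then
$\operatorname{Im}z=\bar w^T(\operatorname{Im}Z)w\geq0$. So every eigenvalue has
an argument in $[0,\pi]$, and the sum of these arguments is a continuous choice
of $\arg\det Z$. For real $Z$ the sum is $\frac{\pi}{2}(n-\sign Z)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
First let $B=\sss^2$. By Lemma \ref{product},
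\[
d(t)=\det\big(1+t\psi(D+tU)^{-1}y^T\big)
=\frac{\det(D+tU+ty^T\psi)}{\det(D+tU)}
=\frac{\det\big((1-t)D+t(Q+iy^Ty)\big)}{\det D}.
\]
Follow the straight segment from $D$ to $Q+iy^Ty$, and then the straight segment
from there to $Q$. All the matrices on this path are symmetric, with positive
semi-definite imaginary part. On the first segment the determinant is
$d(t)\det D$, which is non-zero and winds $\deg\lambda$ times by Proposition
\ref{degree}. On the second it is the constant $\det D$, by \eqref{constant}.
Lemma \ref{arg} and Proposition \ref{signature} now give
\[
2\pi\deg\lambda=\frac{\pi}{2}(\sign D-\sign Q)
=\frac{\pi}{2}\big(\delta+\sigma(X)\big),
\]
which is the formula.

For a general base we use induction on its genus. Choose a non-separating circle
$C\subset B$ of regular values, and let $N=f^{-1}(C)$. The monodromy around $C$
is a product of Dehn twists and their inverses, so $N\to C$ is the boundary of
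an achiral fibration $Y$ over a disc. Extend the complex structures on the
fibres over $Y$, and let $\overline Y$ be the same family with the orientation
of the base reversed. Remove a collar $N\times[0,1]$ from $X$, and glue in
$Y\sqcup\overline Y$. This lowers the genus of the base by one.

Signature is additive under this operation. So are $\delta$ and $\deg\lambda$,
the latter being measured relative to a fixed trivialisation over $C$. All
three quantities vanish on the collar, and take opposite values on $Y$ and
$\overline Y$. Neither side of the formula has changed, and the theorem
follows.
\end{proof}

\begin{Example}
For the rational elliptic surface, $g=1$ and the twelve vanishing cycles are
alternately $1$ and $i$. Listing the odd indices first gives
$Q=\left(\begin{smallmatrix}1&A\\A^T&1\end{smallmatrix}\right)$, where $A$ is
the $6\times6$ matrix with ones on and above the diagonal and zeros below. The
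singular values of $A$ are $1/\big(2\sin\frac{(2m-1)\pi}{26}\big)$ for
$1\leq m\leq6$, and exactly two of them exceed $1$. So two eigenvalues cross to
the negative axis, giving $\deg\lambda=1$ and $\sigma=-8$.
\end{Example}

\section{Applications to symplectic volume}

We turn to Theorem \ref{area}. In Proposition \ref{degree} each monodromy was
joined to the identity by a flow on homology. We now do the same on the
Teichm\"uller space $\teich$ of $F$, where $g\geq2$. Write $\omega$ for
$\omega_{WP}$ and $\ell_c$ for the hyperbolic length of an essential simple
closed curve $c$. We quote two standard descriptions of $\omega$.

\begin{itemize}
\item \emph{Fenchel--Nielsen coordinates} (Wolpert \cite{Wolpert85}). For any
pants decomposition, and with a suitable positive normalisation,
$\omega=\sum d\ell_k\wedge d\tau_k$. Taking $(\ell_k,2\pi\tau_k/\ell_k)$ as
polar coordinates gives orbifold charts on $\mgbar$, in which $\omega$ extends
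smoothly and represents $[\omega_{WP}]$. In particular, divide $\teich$ by the
Dehn twist about $c$ and adjoin the locus $\ell_c=0$. The result is a chart
$\teich_c\cong\rr^2\times(\rr_{>0}\times\rr)^{3g-4}$. The form $\omega$ gives
the complex orientation on this chart and on the divisor $\ell_c=0$, so the
polar coordinates are positively oriented normal to the divisor.

\item \emph{Shear coordinates} (Thurston \cite{Thurston}, Bonahon
\cite{Bonahon}, S\"ozen and Bonahon \cite{SB}; see \cite{Farre} for a summary).
A maximal geodesic lamination $\mu$ identifies $\teich$ real-analytically with
an open convex cone in a vector space, and $\omega$ has constant coefficients
there. For $r\geq1$ there is an $r$--Lipschitz ``stretch map'' from the marked
surface $p$ to the marked surface $rp$, which multiplies arc length along $\mu$
by $r$.
\end{itemize}

\noindent Let $E$ be the radial vector field of this cone. Then
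$\omega=d\alpha$ for $\alpha=\frac12\iota_E\omega$. Differentiating
$\ell_c(rp)\leq r\ell_c(p)$ at $r=1$ gives
\begin{equation}\label{stretch}
E\ell_c\leq\ell_c\qquad\text{for every } c .
\end{equation}

\begin{proof}[Proof of Theorem \ref{area}]
Decompose the sphere into $\Delta_1,\dots,\Delta_n$ and $\Delta_\infty$ as
before. Over $\Delta_\infty$ the map $\phi_f$ lifts to $\teich$. The boundary
loop lifts to a chain of arcs joining points $p_0,p_1,\dots,p_n=p_0$. Here $p_j$
is obtained from $p_{j-1}$ by a Dehn twist about a curve $c_j$, the vanishing
cycle of $\Delta_j$ read in this marking. The $c_j$ are essential, by relative
minimality. Over $\Delta_j$ the map lifts to $\teich_{c_j}$, and meets the
divisor once, positively.

Write $\ell_j=\ell_{c_j}$, with twist coordinate $\tau_j$. Since $\teich$ is
contractible, we may homotope $\phi_f$ so that the $j$th arc is the flow line
$p_j(t)$, $0\leq t\leq1$, of the vector field
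$\xi_j=\ell_j\,\partial/\partial\tau_j$. Since $\teich_{c_j}$ is contractible,
we may also arrange that $\Delta_j$ maps to the round coordinate disc bounded by
this orbit. That disc has area $\frac12\ell_j^2$, where $\ell_j$ takes its
constant value on the orbit. On $\Delta_\infty$ apply Stokes' theorem, noting
that $\alpha(\xi_j)=\frac12\omega(E,\xi_j)=\frac12\ell_j\,E\ell_j$. We obtain
\begin{equation}\label{areaformula}
\langle[\omega_{WP}],[\phi_f(\sss^2)]\rangle
=\frac12\sum_{j=1}^n\int_0^1\big(\ell_j\,(\ell_j-E\ell_j)\big)(p_j(t))\,dt .
\end{equation}
Every integrand is non-negative, by \eqref{stretch}.

For strict positivity we use the freedom to choose both $\mu$ and the complex
structure $p_0$ on $F$; neither affects the left hand side. Choose $\mu$ with a
closed leaf $c$ which crosses $c_1$ essentially. Along a ray $rp$, as $r\to0$,
the length $\ell_c(rp)=r\ell_c(p)$ tends to zero. By the collar lemma
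\cite{FM}, $\ell_1(rp)\to\infty$. So $E\ell_1<0$ at some point of the ray, and
we take that point as $p_0$. The first integrand in \eqref{areaformula} is then
positive near $t=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{torelli}]
The class $[\omega_{WP}]$ is a positive multiple of $12c_1(\lambda)-\delta$
\cite{Wolpert83,Mumford}. Theorems \ref{main} and \ref{area} therefore give
\[
3\sigma(X)+2\delta=12\deg\lambda-\delta>0 .
\]
In particular $\deg\lambda>0$. If the monodromy group lay in the Torelli group,
every $v_j$ would vanish in homology. The loop $d$ would then be constant,
contradicting Proposition \ref{degree}.
\end{proof}

\noindent Gauge theory gives the sharper bound $3\sigma(X)+2\delta\geq4g-4$
\cite{Stipsicz}, which we do not recover here.

\end{document}
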